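\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\DB}{DB}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bBun}{\overline{\Bun}}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\Om}{\underline{\Omega}^0}
\newcommand{\oZ}{\mathring{Z}}
\newcommand{\Lambdach}{\check\Lambda}
\newcommand{\alphach}{\check\alpha}
\newcommand{\rhoch}{\check\rho}
\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
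\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\Fm}{\mathfrak m}
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}

\begin{document}

\title[Singularities of Harder-Narasimhan strata closures]{Singularities of the closures of the Harder-Narasimhan strata via Drinfeld's compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group and let $\Bun_G$ be the moduli stack of $G$-bundles on a curve of arbitrary genus in characteristic $0$. We prove that the closure of a Harder-Narasimhan stratum of $\Bun_G$ is normal and Du Bois up to a codimension which grows linearly with the distance of its slope from the walls of the Weyl chamber. In positive genus linear growth is best possible. In the same range we compute the depth exactly: strata attached to the Borel have Cohen-Macaulay closures, while for other parabolics the failure of this property is given by a simple formula. The theorem extends to all groups and all genera, away from the walls, results known for Schubert varieties in the affine flag manifold and for secant varieties of curves. The proof rests on a log canonical structure on the Zastava spaces.
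\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\ssec{Overview}

Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $0$, and let $G$ be a connected reductive group. The Harder-Narasimhan strata of $\Bun_G$ are smooth, but their closures are not. Schieder \cite{Sch} realized these closures as images of Drinfeld's compactifications $\bBun_P$ and thereby determined their $k$-points. The goal of this article is to describe their singularities; the result is Theorem \ref{main}.

Complete answers are known in two cases. For $X=\BP^1$ and $G$ simply connected, the closures correspond to Schubert varieties of finite codimension in the affine flag manifold, which are normal and Cohen-Macaulay by Kashiwara and Shimozono \cite{KS}. For $G=\GL_2$ their transversal slices are cones over the secant varieties of $X$ (see \cite{LN}, \cite{Be}). These are normal, Cohen-Macaulay and Du Bois by the theorems of Ein, Niu and Park \cite{ENP1}, \cite{ENP2}, which settled conjectures of Ullery and of Sidman and Vermeire. In addition, the unstable locus over an elliptic curve has been studied in low codimension in connection with simple elliptic singularities; see \cite{HS}, \cite{Da}. We know of no general result when the genus and the semisimple rank both exceed $1$.

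Neither of the two proofs carries over. In positive genus the strata are not orbits of a group, and in higher rank Drinfeld's compactification is itself singular. In fact the statement does not carry over either: for $\GL_3$ and any $g\geq 1$ there are closures which are not normal, and closures which are not Cohen-Macaulay. We show that the first failure happens only far from the stratum, and we measure the second one exactly in the remaining range.

\ssec{Main results}

\sssec{Normality and Du Bois singularities}
Consider a stratum with parabolic $P$ and slope $\lambda$, and let $\delta(\lambda)$ be the smallest value of $\lambda$ on a simple root outside the Levi of $P$. Let $F$ be a point of its closure, of Harder-Narasimhan slope $\mu$. We prove that the closure is normal and Du Bois at $F$ as soon as
$$\delta(\lambda)\ \geq\ c\,\bigl(|\mu-\lambda|+g+1\bigr),$$
where $c$ depends only on the root system. For $\GL_3$ normality can fail when $|\mu-\lambda|=\delta(\lambda)$, so the linear dependence on $|\mu-\lambda|$ cannot be improved.

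\sssec{Depth}
In the same range and for $g\geq 1$, the difference between dimension and depth at $F$ equals $-\langle\theta,2\rho_M\rangle$. Here $\theta$ is the part of $\mu-\lambda$ supported outside the Levi $M$. The singularity is never rational, unless $\theta=0$ and $F$ is a smooth point.

\sssec{Method}
A transversal slice to the closure is a cone $\Sigma^\theta$ in an affine space $V$. It is obtained from a Zastava space $Z^\theta$ by forgetting the defect of a generalized reduction. The argument has four steps.

First, for $P=B$ we show that $Z^\theta$ and its boundary form a log canonical pair. We compute on the resolution by stable maps, following the idea of Braverman and Finkelberg \cite{BF} and using Campbell's version \cite{Ca} in higher genus. Nadel vanishing then shows that the ideal of the boundary has no higher cohomology away from the walls. For $\GL_2$ this is the ``Du Bois type condition'' of \cite{CS} and \cite{ENP1}.

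Second, we extend a function of low degree on $Z^\theta$ to all larger Zastava spaces. The obstructions vanish by the first step as long as we stay away from the walls, and for degree reasons afterwards. In the limit the function descends to $V$. This descent is an elementary shadow of the contractibility of spaces of rational maps \cite{Ga}.

Third, a regularity argument in the style of Mumford shows that a cone which is Du Bois in low degrees is Du Bois. An arbitrary parabolic is reached by exhibiting its Zastava spaces as retracts of those of the Borel.

Finally, the depth is read off from a bar construction for the monoid of effective divisors. This is similar in spirit to the Koszul duality for Eisenstein series in \cite{BG2}.

\ssec{Structure of the article}

Section \ref{sec main} states the results and gives examples for $\GL_n$. Section \ref{sec prep} contains the regularity lemma and introduces the slices. Section \ref{sec Borel} proves the vanishing and extension results for the Borel, and Section \ref{sec parabolic} deduces that the slices are Du Bois for every parabolic. Section \ref{sec depth} computes their depth. Section \ref{sec conclusion} returns to $\Bun_G$ and completes the proofs.

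\section{The main theorem}
\label{sec main}

\ssec{The setting}

\sssec{Notation related to the group}
We mostly follow \cite{Sch}. Fix opposite Borel subgroups $B$ and $B^-$ with intersection $T$. The simple roots $\alpha_i$ and coroots $\alphach_i$ are indexed by a set $\CI$, the coweight lattice is $\Lambdach_G$, and $h$ denotes the largest height of a root. For a standard parabolic $P$ we write $M$ for its Levi, $P^-$ for its opposite, $\CI_M\subset\CI$ for the simple roots of $M$, and $B_M$, $B_M^-$ for the intersections of $B$, $B^-$ with $M$. The half sums of positive roots and coroots are $\rho,\rhoch$ for $G$ and $\rho_M,\rhoch_M$ for $M$.

For $\theta=\sum\theta_i\alphach_i$ we put $|\theta|=\sum\theta_i$. We identify $\Lambdach_{G,P}^{pos}$ with the set of sums $\theta=\sum_{i\notin\CI_M}\theta_i\alphach_i$ with $\theta_i\in\BZ_{\geq0}$. For such $\theta$ we put $X^\theta=\prod_i X^{(\theta_i)}$ and
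$$d(\theta)\ =\ \langle\theta,2\rho-2\rho_M\rangle\ =\ 2|\theta|-\langle\theta,2\rho_M\rangle\ \geq\ 2|\theta| .$$

\sssec{Strata and their closures}
The degree of a $P$-bundle is an element $\lambda_P$ of the quotient $\Lambdach_{G,P}$ of $\Lambdach_G$ by the coroots of $M$. Its slope $\lambda=\phi_P(\lambda_P)$ is the rational coweight which is central in $M$ and maps to $\lambda_P$. Assume that
$$\delta(\lambda)\ :=\ \min_{i\notin\CI_M}\langle\lambda,\alpha_i\rangle\ >\ 0 .$$
Then $(P,\lambda_P)$ defines a Harder-Narasimhan stratum, and we let $\bS_\lambda$ be its closure, with the reduced structure. By \cite[Thm.~2.3.3 and Sec.~6]{Sch}, $\bS_\lambda$ is the image of the proper map $\bBun_{P,\lambda_P}\to\Bun_G$, which is birational onto it.

Let $F$ be a $k$-point of $\bS_\lambda$ and let $\mu$ be the slope of its canonical reduction. By \textit{loc.~cit.}, the slope of every reduction of $F$ is at most $\mu$, and $\mu-\lambda=\sum c_i\alphach_i$ with $c_i\geq0$. We call
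$$\theta\ :=\ \sum_{i\notin\CI_M}c_i\alphach_i$$
the \textit{defect} of $F$. All properties considered below are local in the smooth topology and so make sense for stacks. The same holds for the \textit{codepth}, by which we mean dimension minus depth.

\ssec{Statement of the theorem}

\begin{theorem}
\label{main}
There is a constant $c$, depending only on the root system of $G$, with the following property. Let $F$ be a point of $\bS_\lambda$ with Harder-Narasimhan slope $\mu$ and defect $\theta$, and assume that
$$\delta(\lambda)\ \geq\ c\,\bigl(|\mu-\lambda|+g+1\bigr).$$
\begin{itemize}
\item[$(a)$] The stack $\bS_\lambda$ is normal and Du Bois at $F$.
\item[$(b)$] If $g\geq1$, the codepth of $\bS_\lambda$ at $F$ is $-\langle\theta,2\rho_M\rangle$. Thus $\bS_\lambda$ is Cohen-Macaulay at $F$ if and only if no vertex in the support of $\theta$ is adjacent to $\CI_M$.
\item[$(c)$] If $\theta=0$, then $\bS_\lambda$ is smooth at $F$. If $\theta\neq0$ and $g\geq1$, then it does not have rational singularities at $F$.
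\end{itemize}
\end{theorem}

For the Borel the bound is explicit, and the normalization can be controlled in a larger range.

\begin{theorem}
\label{main Borel}
Let $P=B$, so that $\theta=\mu-\lambda$.
\begin{itemize}
\item[$(a)$] If $\langle\mu,\alpha_i\rangle>2\theta_i+6g$ for all $i$, then near $F$ the normalization of $\bS_\lambda$ maps bijectively to $\bS_\lambda$ and is Du Bois and Cohen-Macaulay.
\item[$(b)$] If $\langle\mu,\alpha_i\rangle>4h|\theta|+6g$ for all $i$, then $\bS_\lambda$ is normal, Du Bois and Cohen-Macaulay at $F$.
\end{itemize}
\end{theorem}

\ssec{Remarks and complements}

\sssec{Codimension}
A stratum of slope $\mu$ and parabolic $P'$ has codimension $\langle\mu,2\rho\rangle+(g-1)\dim G/P'$. So the points excluded in Theorem \ref{main} have codimension at least $2\delta(\lambda)/c-c'(g+1)$ in $\bS_\lambda$, where $c'$ again depends only on the root system.

\sssec{What is not proved}
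We do not determine the exact normal locus, and our constants are not optimal. For $P=B$ it is natural to ask whether the inequalities $\langle\mu,\alpha_i\rangle>2\theta_i$ already imply normality. This is true for $\GL_2$ by \cite{ENP1}, whose bound is sharper than ours, and Section \ref{nonnormal} shows that equality cannot be allowed. Characteristic $0$ is essential to our method.

\ssec{Examples for $G=\GL_n$}

\sssec{Rank $2$}
Let $F=L_1\oplus L_2$ with $\deg L_1>\deg L_2$, and let $\theta=n\alphach$. The slice is the cone in $H^1(X,L_1^{-1}L_2)$ swept out by the spans of $n$ points of $X$, embedded by $\omega_XL_1L_2^{-1}$. The condition $\delta(\lambda)>0$ says that this line bundle has degree at least $2g+2n-1$. This is exactly the hypothesis of \cite{ENP1}.

\sssec{Filtrations with two steps}
If $M=\GL_{r}\times\GL_{s}$ and $|\theta|=n$, the codepth in Theorem \ref{main} is $n(r+s-2)$. For $(r,s,n)=(1,2,1)$ the slice is the cone over a ruled surface over $X$. It has dimension $3$, and depth $2$ if $g\geq 1$.

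\sssec{Failure of normality}
\label{nonnormal}
Let $G=\GL_3$, $g\geq1$ and $P=B$. Take $\lambda=(a_1,a_2,a_3)$ with $0<a_1-a_2\leq a_2-a_3$. Let $F=L_1\oplus L_2\oplus L_3$, where $L_1\not\cong L_2$ both have degree $a_1$ and $L_3$ has degree $a_2+a_3-a_1$. Then $\mu-\lambda=\delta(\lambda)\alphach_2$.

A point of $\bBun_{B,\lambda}$ over $F$ includes a line subsheaf of $F$ of degree $a_1$, which has to be $L_1$ or $L_2$. Both occur: add a defect to the flags $L_j\subset L_1\oplus L_2$. Hence the fiber over $F$ is disconnected, and $\bS_\lambda$ is not normal at $F$ by Zariski's main theorem.

\section{Preparations}
\label{sec prep}

Choose a central extension $\tilde G\to G$ by a torus such that $[\tilde G,\tilde G]$ is simply connected. The map $\Bun_{\tilde G}\to\Bun_G$ is smooth and surjective \cite[Prop.~7.3.2]{Sch}, and on each connected component the preimage of a stratum is a stratum. So we assume from now on that $[G,G]$ is simply connected, and we fix weights $\omega_i$ with $\langle\alphach_j,\omega_i\rangle=\delta_{ij}$. A variety is a reduced separated scheme of finite type over $k$.

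\ssec{Du Bois complexes}

\sssec{Recollections}
For a variety $W$ let $\Om_W$ be the zeroth graded piece of the Du Bois complex, and put $\DB(W)=R\Gamma(W,\Om_W)$. This is the cohomology of the structure sheaf in the h-topology \cite{HJ}. It is functorial in $W$, and it is graded if $\BG_m$ acts on $W$. For $W'\subset W$ closed, $\DB(W,W')$ denotes the fiber of $\DB(W)\to\DB(W')$. The variety $W$ is \textit{Du Bois} if $\CO_W\to\Om_W$ is a quasi-isomorphism. We use the following standard facts; see \cite{DuB}, \cite{GNPP}, \cite{HJ}.
\begin{itemize}
\item[(D1)] The complex $\Om_W$ has bounded coherent cohomology in degrees $\geq0$, and its $H^0$ is the structure sheaf of the seminormalization. Its formation commutes with smooth pullback.
\item[(D2)] If $f:Y\to W$ is proper, and bijective over $W\setminus W'$, then $\DB(W,W')\cong\DB(Y,f^{-1}W')$.
\item[(D3)] For a finite group $\Pi$ acting on an affine $W$ we have $\DB(W/\Pi)=\DB(W)^\Pi$. For any $W$ and any line bundle $L$ we have $H^j(W,\Om_W\otimes L)=0$ for $j>\dim W$.
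\item[(D4)] Rational singularities are Du Bois \cite{Ko}. If $(Z,\partial)$ is a log canonical pair with $\partial$ reduced, then $Z$ and $\partial$ are Du Bois \cite[Thm.~1.4]{KK}.
\end{itemize}

The next lemma reduces the Du Bois property of a cone to finitely many degrees. The description of $\Om$ for cones used in its proof is well known; compare \cite{MSS}, \cite{PS}.

\begin{lemma}
\label{regularity}
Let $V=\Spec k[y_1,\ldots,y_m]$ with $1\leq\deg y_a\leq h$, and let $W\subset V$ be a closed $\BG_m$-stable subvariety of dimension $d$. Suppose that in all degrees $n\leq hd$ the map $\CO(V)_n\to H^0\DB(W)_n$ is surjective and $H^j\DB(W)_n=0$ for $j>0$. Then $W$ is Du Bois.
\end{lemma}

\begin{proof}
Put $K=\DB(W)$ and let $\Fm$ be the ideal of the origin. We claim that $H^j_\Fm(K)_n=0$ if $n>0$ or $j>d$. By extracting a $(\deg y_a)$-th root of each $y_a$ and using (D3), we may assume for this claim that $W$ is the cone over a projective variety $Q$. Applying (D2) to the blow-up of the origin, and (D1) to the projections to $Q$, gives
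$$\DB(W,0)=\bigoplus_{n>0}R\Gamma(Q,\Om_Q(n)),\qquad \DB(W\setminus0)=\bigoplus_{n\in\BZ}R\Gamma(Q,\Om_Q(n)).$$
Since $\dim Q=d-1$, the claim follows from (D3).

Now $K\otimes^L_{\CO(V)}k=R\Gamma_\Fm(K)\otimes^L_{\CO(V)}k$. By the Koszul resolution of $k$, the $j$-th cohomology of this complex is built from subquotients of the spaces $H_\Fm^{j+r}(K)\otimes\bigwedge^r\langle y_1,\ldots,y_m\rangle$. For $j\geq0$ only $r\leq d$ contributes, so this cohomology lies in degrees $\leq hd$.

Let $j$ be maximal with $H^j(K)\neq0$. Then $H^j(K\otimes^Lk)=H^j(K)/\Fm H^j(K)$, so $H^j(K)$ is generated in degrees $\leq hd$. By hypothesis this forces $j=0$, and $\CO(V)\to H^0(K)$ is surjective.
\end{proof}

\ssec{Slices and Zastava spaces}

\sssec{Slices}
\label{slices}
Fix a parabolic $P$ and a coweight $\nu$ with $\langle\nu,\alpha_i\rangle>0$ for all $i\in\CI$. By a \textit{family of degree $\nu$} we mean a smooth connected affine variety $S$ together with a $B_M^-$-bundle of degree $\nu$ on $X\times S$. It defines a map $S\to\Bun_M$, and we put
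$$V_S\ =\ \Bun_{P^-}\times_{\Bun_M}S .$$
Let $\mathfrak u^-$ be the vector bundle associated with the nilradical of $P^-$. It is filtered by line bundles of negative degree. Hence $V_S\to S$ is an iterated torsor under vector bundles, and $V_S$ is a smooth affine variety. It has a zero section, given by the bundles induced from $M$.

The coweight of the adjoint group which is $0$ on $\alpha_i$ for $i\in\CI_M$ and $1$ on the other simple roots acts on each fiber $V_s$ and contracts it to the origin. If the bundle at $s$ is induced from $T$, then so does $\rhoch$. We choose signs so that functions have nonnegative degree. For the grading by $\rhoch$, the ring $\CO(V_s)$ is a polynomial ring on generators of degrees between $1$ and $h$, since the tangent space at the origin is $H^1(X,\mathfrak u^-)$.

\sssec{Zastava spaces}
For $i\notin\CI_M$ let $\CE^i$ be the vector bundle on $X\times V_S$ associated with the irreducible representation of highest weight $\omega_i$. The $P^-$-structure gives an exact sequence
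$$0\longrightarrow\CK^i\longrightarrow\CE^i\longrightarrow\CL^i\longrightarrow0,$$
where $\CL^i$ is the line bundle associated with $\omega_i$. A generalized reduction to $P$ in the sense of \cite{BG1} is a collection of line subsheaves of the $\CE^i$ satisfying the Pl\"ucker relations.

For $\theta\in\Lambdach_{G,P}^{pos}$, the \textit{Zastava space} $Z_S^\theta$ is the open part of $\bBun_{P,\nu-\theta}\times_{\Bun_G}V_S$ where these subsheaves map nontrivially to the $\CL^i$. We give it the reduced structure. Equivalently, a point consists of a point of $V_S$, a divisor $D=(D_i)\in X^\theta$, and a reduction $\sigma$ of the $P^-$-bundle to $M$ away from $D$, such that the resulting rational splittings extend to maps $\CL^i(-D_i)\to\CE^i$. There are projections
$$\psi:Z_S^\theta\longrightarrow V_S,\qquad p:Z_S^\theta\longrightarrow X^\theta .$$
The open subset where all the maps $\CL^i(-D_i)\to\CE^i$ are subbundles is denoted by $\oZ_S^\theta$, and its complement by $\partial$. We recall the following from \cite{FFKM}, \cite[Sec.~2--3]{BFGM} and \cite[Sec.~2]{BFG}.
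\begin{itemize}
\item[(Z1)] The map $p$ is affine. \'Etale locally on $S\times X^\theta$, the pair $(Z_S^\theta,\partial)$ is the product of $S$ with the corresponding pair for the trivial $M$-bundle on $\BA^1$.
\item[(Z2)] For $\beta\leq\theta$, enlarging $D$ defines a finite map $X^{\theta-\beta}\times Z_S^\beta\to Z_S^\theta$, which we call adding a defect. The varieties $X^{\theta-\beta}\times\oZ_S^\beta$ stratify $Z_S^\theta$. The open stratum is dense, and smooth of relative dimension $d(\theta)$ over $S$.
\item[(Z3)] Let $P=B$. Then $Z_S^\theta$ is normal \cite[Thm.~1.2]{BF} and irreducible. Its fiber over $s\in S$ and a divisor consisting of $|\theta|$ distinct points is $\BA^{|\theta|}$, with coordinates of degree $1$. It meets $\partial$ in the union of the coordinate hyperplanes.
\end{itemize}

\begin{lemma}
\label{contraction}
Assume that $\langle\nu,\alpha_i\rangle>2\theta_i$ for all $i\notin\CI_M$.
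\begin{itemize}
\item[$(a)$] The map $\psi$ is proper. Its image $\Sigma_S^\theta\subset V_S$ is the preimage of the image of $\bBun_{P,\nu-\theta}$ in $\Bun_G$.
\item[$(b)$] The map $\coprod_{\beta\leq\theta}\oZ_S^\beta\to\Sigma_S^\theta$ is bijective. The fiber of $\psi$ over a point of $\oZ_S^\beta$ is $X^{\theta-\beta}$ as a set.
\item[$(c)$] The complex $\DB(\Sigma_S^\theta)$ is an iterated extension of the complexes $\DB(Z_S^\beta,\partial)$ for $\beta\leq\theta$.
\item[$(d)$] For $s\in S$ the natural map $\DB(\Sigma_S^\theta)\otimes^L_{\CO(S)}k(s)\to\DB(\Sigma_s^\theta)$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
All weights of the $i$-th representation other than $\omega_i$ are at most $\omega_i-\alpha_i$. So $\CK^i$ is filtered by line bundles of degree at most $\deg\CL^i-\langle\nu,\alpha_i\rangle$. It therefore receives no nonzero map from a line bundle of degree at least $\deg\CL^i-2\theta_i$.

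It follows that every generalized reduction of degree $\nu-\theta$ lies in $Z_S^\theta$, which gives $(a)$. Given two points over the same point of $V_S$, with divisors $D$ and $D'$, the difference of their splittings is a map $\CL^i(-D_i-D_i')\to\CK^i$ and hence is zero. So $\sigma$ is unique, and $(b)$ follows from (Z2).

Let $\Sigma_m$ be the union of the $\Sigma_S^\beta$ with $\beta\leq\theta$ and $|\beta|\leq m$. By $(b)$ and (D2),
$$\DB(\Sigma_m,\Sigma_{m-1})\ =\bigoplus_{\beta\leq\theta,\ |\beta|=m}\DB(Z_S^\beta,\partial).$$
This proves $(c)$. Each summand commutes with restriction to $s$ by (Z1) and (D1), which proves $(d)$.
\end{proof}

\section{The case $P=B$}
\label{sec Borel}

In this section $P=B$, and $S$ is a point corresponding to a $T$-bundle $F_T$ of degree $\nu$. We drop $S$ from the notation. All gradings are defined by $\rhoch$.

\ssec{The boundary of the Zastava space}

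\sssec{Notation}
Let $(\ ,\ )$ be the Weyl-invariant form on coweights which vanishes on the center and for which the short coroots of each simple factor have square $2$. Put $d_i=(\alphach_i,\alphach_i)/2\in\{1,2,3\}$, so that $(\xi,\alphach_i)=d_i\langle\xi,\alpha_i\rangle$.

For $\theta_i>0$ let $\partial_i\subset Z^\theta$ be the image of $X\times Z^{\theta-\alphach_i}$. These prime divisors are the components of $\partial$, and we put $\Delta=\sum d_i\partial_i$. Let $x_i$ be the class on $X^\theta$ of the locus where $D_i$ contains a given point. A combination of the $x_i$ with all coefficients positive is ample.

\begin{proposition}
\label{lc}
For every $\theta$ there are $\BQ$-divisors $A_1$ and $A_2$ on $X^\theta$ with
$$K_{Z^\theta}+\partial\ \sim_\BQ\ p^*A_1,\qquad -\Delta\ \sim_\BQ\ p^*A_2,$$
whose numerical classes are
$$A_1\equiv(2g-2)\sum_i x_i,\qquad A_2\equiv\Theta+\sum_i d_i\langle\nu-\theta,\alpha_i\rangle x_i$$
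with $\Theta$ nef. The pair $(Z^\theta,\partial)$ is log canonical, and $Z^\theta$ has rational singularities.
\end{proposition}

\begin{proof}
\textit{Step 1: a resolution.} Kontsevich's compactification of $\Bun_B$ classifies a $G$-bundle, a nodal curve $C$ of genus $g$ with a degree one map to $X$, and a stable reduction to $B$ over $C$. It has a proper map to $\bBun_B$ which is the identity on $\Bun_B$ and turns rational tails into defects \cite[Sec.~3]{Ca}. Let $Y$ be the open part of its base change to $V$ which lies over $Z^\theta$. This is a Deligne-Mumford stack. The stack $\mathfrak M$ of curves $C\to X$ is smooth, and its singular curves form a normal crossings divisor \cite[Prop.~2.4.1 and 4.4.1]{Ca}.

We claim that $Y\to\mathfrak M$ is smooth. Let $\CT$ be the bundle on $C$ associated with $\mathfrak g/\mathfrak b$. The obstructions for $Y\to V\times\mathfrak M$ lie in $H^1(C,\CT)$, and the tangent space of $V$ is $H^1(X,\mathfrak u^-)=H^1(C,\mathfrak u^-)$. So it suffices to show that $\mathfrak u^-\to\CT$ is surjective on $H^1$, or equivalently that its cokernel has no $H^1$. The map is generically an isomorphism on the main component of $C$, so the cokernel is supported over finitely many points of $X$. It is also a quotient of the adjoint bundle, which is pulled back from $X$. Hence its first direct image on $X$ vanishes, and the claim follows.

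Thus $Y$ is smooth, $\varphi:Y\to Z^\theta$ is proper and birational, and $Y\setminus\oZ^\theta$ has normal crossings. Write this divisor as $\sum Y_\beta$, where over the generic points of $Y_\beta$ the curve has a single tail, of degree $-\beta$. Exactly one line of class $\alphach_i$ passes through each point of $G/B$, so $Y_{\alphach_i}$ maps birationally to $\partial_i$. For $|\beta|\geq2$ the image of $Y_\beta$ lies in the image of $X\times Z^{\theta-\beta}$, so $Y_\beta$ is exceptional.

\medskip
\textit{Step 2: two relations on $Y$.} We compute with rational coefficients. Let $\pi:C\to Y$ be the universal curve, $b:C\to X\times Y$ the contraction, and $C_\beta\subset C$ the divisor swept out by the tails over $Y_\beta$. Over the generic points of $Y_\beta$ the map $b$ is the blow-up of a smooth center of codimension $2$, with exceptional divisor $C_\beta$. Hence $\pi_*(C_\beta^2)=-Y_\beta$. Moreover $\pi_*$ kills the products of $C_\beta$ with the other $C_\gamma$ and with divisor classes pulled back along $b$.

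Let $\ell$ be the coweight-valued first Chern class of the $T$-bundle on $C$, let $\omega$ be the relative canonical class, and let $\CD_i\subset X\times X^\theta$ be the universal divisors. Comparing degrees on the tails gives
$$\ell=b^*\ell'+\sum_\beta\beta\,C_\beta,\qquad \omega=b^*K_X+\sum_\beta C_\beta,\qquad\text{where }\ \ell'=c_1(F_T)-\sum_i\alphach_i\CD_i .$$
For each simple factor, the sum of $\langle\ell,\alpha\rangle^2$ over its positive roots is $\mathrm{ch}_2$ of the corresponding summand of the adjoint bundle. It vanishes, because the $B^-$-structure filters this summand by line bundles pulled back from $X$. In particular $(\ell,\ell)=0$. Applying $\pi_*$ we obtain
\begin{equation}
\label{first relation}
-\sum_\beta\tfrac12(\beta,\beta)\,Y_\beta\ \sim_\BQ\ \varphi^*p^*A_2,\qquad A_2:=-\tfrac12\pr_*(\ell',\ell'),
\end{equation}
where $\pr$ is the projection $X\times X^\theta\to X^\theta$.

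Numerically $\CD_i\equiv\theta_i[\mathrm{pt}]+x_i+\gamma_i$, where $\gamma_i$ is the pullback of the normalized Poincar\'e class under the Abel-Jacobi map. Expanding gives the stated formula for $A_2$, with
$$\Theta=-\tfrac12\sum_{i,j}(\alphach_i,\alphach_j)\pr_*(\gamma_i\gamma_j).$$
For any integral combination $\gamma$ of the $\gamma_i$, the class $-\frac12\pr_*(\gamma^2)$ is a pullback of the theta divisor of the Jacobian. Since $(\ ,\ )$ is a positive rational combination of squares of integral linear forms, $\Theta$ is nef.

Next we compute $K_Y$. The Hodge bundle of $C$ and the complex $R\pi_*b^*T_X$ are constant. So the Harris-Mumford formula \cite{HM} for the canonical class of the stack of nodal curves shows that $K_{\mathfrak M}$ pulls back to $-2\sum Y_\beta$. By Grothendieck-Riemann-Roch,
\begin{align*}
c_1(R\pi_*\CT)&=\tfrac12\,\pi_*\sum_{\alpha>0}\bigl(\langle\ell,\alpha\rangle^2+\langle\ell,\alpha\rangle\,\omega\bigr)=\pi_*\bigl(\langle\ell,\rho\rangle\,\omega\bigr)\\
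&=-\varphi^*p^*A_1-\sum_\beta|\beta|\,Y_\beta,
\end{align*}
where $A_1:=\pr_*(K_X\cdot\sum\CD_i)$. Since $K_V$ is trivial, we get
\begin{equation}
\label{second relation}
K_Y+\sum_\beta(2-|\beta|)\,Y_\beta\ \sim_\BQ\ \varphi^*p^*A_1 .
\end{equation}

\medskip
\textit{Step 3: descent to $Z^\theta$.} Pushing \eqref{first relation} and \eqref{second relation} forward to the normal variety $Z^\theta$ gives the two equivalences of the proposition. In particular $K_{Z^\theta}+\partial$ and $\Delta$ are $\BQ$-Cartier. The left side of \eqref{second relation} equals $\varphi^*(K_{Z^\theta}+\partial)$, because their difference is exceptional and $\BQ$-linearly trivial.

The coefficients $2-|\beta|$ are at most $1$ and the divisor has normal crossings. Hence $(Z^\theta,\partial)$ is log canonical. Here we may test on \'etale charts of $Y$, as the sign of a log discrepancy is unchanged under finite covers \cite[Prop.~5.20]{KM}. Finally, $\oZ^\theta$ is smooth and $\Delta$ has support $\partial$. So $(Z^\theta,\partial-\epsilon\Delta)$ is Kawamata log terminal for small $\epsilon>0$, and $Z^\theta$ has rational singularities \cite[Thm.~5.22]{KM}.
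\end{proof}

\ssec{The vanishing theorem}

Let $I_\partial$ be the ideal sheaf of $\partial$. By Proposition \ref{lc} and (D4), $\partial$ is seminormal and $I_\partial$ is the fiber of $\Om_{Z^\theta}\to\Om_\partial$. In particular $\DB(Z^\theta,\partial)=R\Gamma(Z^\theta,I_\partial)$.

\begin{proposition}
\label{vanishing}
If $\langle\nu,\alpha_i\rangle>2\theta_i+6g$ for all $i$, then $H^j(Z^\theta,I_\partial)=0$ for $j>0$.
\end{proposition}

\begin{proof}
Let $0<\epsilon<1/3$. We claim that $I_\partial$ is the multiplier ideal of the pair $(Z^\theta,\partial+\epsilon\Delta)$. A local function $f$ lies in that ideal if and only if
$$v(f)+a(v)\ >\ \epsilon\,v(\Delta)$$
for all divisorial valuations $v$, where $a(v)\geq0$ is the log discrepancy of $(Z^\theta,\partial)$. Taking $v$ to be the order along $\partial_i$ shows that such an $f$ lies in $I_\partial$. Conversely, let $f\in I_\partial$. Then $\operatorname{div}f\geq\Delta/3$, so $v(f)\geq v(\Delta)/3$. This gives the inequality if the center of $v$ is contained in $\partial$. Otherwise $v(\Delta)=0$ and $a(v)>0$.

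We have $\langle\nu-\theta,\alpha_i\rangle\geq\langle\nu,\alpha_i\rangle-2\theta_i>6g$. So $\epsilon A_2-A_1$ is ample for $\epsilon$ close to $1/3$. As $p$ is affine,
$$-(K_{Z^\theta}+\partial+\epsilon\Delta)\ \sim_\BQ\ p^*(\epsilon A_2-A_1)$$
is ample. The map $\psi$ to the affine variety $V$ is proper by Lemma \ref{contraction}. The relative Nadel vanishing theorem \cite[Thm.~3.2]{Fu} says that in this situation the multiplier ideal has no higher direct images.
\end{proof}

For large $\theta$ this argument fails. The next statement replaces it in bounded degrees, with no restriction on $\theta$.

\begin{corollary}
\label{low vanishing}
Let $N\geq0$ and assume that
\begin{equation}
\label{deep}
\langle\nu,\alpha_i\rangle\ >\ 2N+6g\qquad\text{for all }i\in\CI .
\end{equation}
Let $n\leq N$. Then $H^j(Z^\theta,I_\partial)_n=0$ for all $j>0$ and all $\theta$. If $|\theta|>N$, the sheaf $(p_*I_\partial)_n$ is zero.
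\end{corollary}

\begin{proof}
By (Z3), a section of $I_\partial$ is divisible on the general fiber of $p$ by the product of the $|\theta|$ coordinates. So $p_*I_\partial$ lives in degrees $\geq|\theta|$. Since $p$ is affine, this settles the case $|\theta|>N$. For $|\theta|\leq N$ apply Proposition \ref{vanishing}.
\end{proof}

\ssec{Extension of functions}

\sssec{Compatible systems}
Let $\Phi\subset\Lambdach_{G,B}^{pos}$ be a subset which contains, with each $\theta$, all $\beta$ with $0\leq\beta\leq\theta$. A \textit{compatible system} on $\Phi$ is a collection of functions $f_\theta\in\CO(Z^\theta)$, for $\theta\in\Phi$, such that for $\beta\leq\theta$ the functions $f_\theta$ and $f_\beta$ have the same pullback to $X^{\theta-\beta}\times Z^\beta$. In other words, their values depend only on the point of $V$ and on $\sigma$, and not on $D$.

\begin{proposition}
\label{extension}
Assume \eqref{deep}. For every compatible system $(f_\theta)$ on $\Phi$ which is homogeneous of degree $n\leq N$, there is an $f\in\CO(V)_n$ with $f_\theta=\psi^*f$ for all $\theta\in\Phi$.
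\end{proposition}

\begin{proof}
We first enlarge $\Phi$. Let $\theta$ be minimal outside $\Phi$. The system defines a function on the set of points of $\partial\subset Z^\theta$. Its pullback along the finite surjection $\coprod_iX\times Z^{\theta-\alphach_i}\to\partial$ is regular. As $\partial$ is seminormal, the function itself is regular, and it has degree $n$. Since $H^1(Z^\theta,I_\partial)_n=0$, it extends to a function $f_\theta$ of degree $n$. By induction on $|\theta|$ we may therefore assume that $\Phi$ contains all $\theta$.

Next we show that the values of the system do not depend on $\sigma$. Let $\sigma$ and $\sigma'$ be two generic reductions to $T$ of the same $B^-$-bundle. Then $\sigma'=\sigma\exp(u)$ for a rational section $u$ of $\mathfrak u^-$. Choose a nonconstant rational function $z$ on $X$ and put
$$\sigma_t\ =\ \sigma\exp\Bigl(\frac{z}{z-t}\,u\Bigr),\qquad t\in\BP^1 .$$
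This reduction is regular on $X\times\BP^1$ outside a divisor $\CD$ which consists of the graph of $z$ and finitely many curves $\{x\}\times\BP^1$. The divisor $\CD$ is finite and flat over $\BP^1$. Taking each $D_i$ to be a large multiple of $\CD$, we obtain a morphism $\BP^1\to Z^\theta$ for some $\theta$. The function $f_\theta$ is constant along it. As $\sigma_\infty=\sigma$ and $\sigma_0=\sigma'$, the assertion follows.

Thus there is a function $f$ on the set $V(k)$ with $f_\theta=f\circ\psi$ for all $\theta$. Fix a point $x\in X$. Over the affine variety $(X\setminus x)\times V$ the universal $B^-$-bundle reduces to $T$. Such a reduction defines a section of $\psi:Z^\theta\to V$ for large $\theta$, with all $D_i$ supported at $x$. Hence $f$ is regular, and it is homogeneous of degree $n$.
\end{proof}

\section{The case of an arbitrary parabolic}
\label{sec parabolic}

Keep the $T$-bundle $F_T$, the space $V$ and the grading of Section \ref{sec Borel}, and write $Z_B^\beta$ for the Zastava spaces of that section. Now let $P$ be arbitrary. Let $S$ be the affine space of $B_M^-$-bundles with induced $T$-bundle $F_T$. It is a family of degree $\nu$, and $V_S=V$. The coweight $\rhoch$ acts compatibly on $S$, on $V$ and on $Z_S^\theta$, and $\CO(S)$ is a polynomial ring on generators of positive degree.

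\ssec{Parabolic Zastava spaces as retracts}

Fix $\theta\in\Lambdach_{G,P}^{pos}$, and let $\eta=\sum_{i\in\CI_M}\eta_i\alphach_i$ with $\eta_i\geq0$. Forgetting the subsheaves of $\CE^i$ for $i\in\CI_M$, respectively taking the classes of the corresponding divisors $D_i$, defines equivariant maps
$$q:Z_B^{\theta+\eta}\longrightarrow Z_S^\theta,\qquad a:Z_B^{\theta+\eta}\longrightarrow J:=\prod_{i\in\CI_M}\Pic^{\eta_i}(X).$$
The map $q$ commutes with the projections to $V$.

\begin{lemma}
\label{retract}
If all $\eta_i$ are large enough, then $q$ has a section. Moreover, for every $e\in J$ there is a fiber product $\BP\to Z_S^\theta$ of projective bundles which admits a map $\BP\to a^{-1}(e)$ over $Z_S^\theta$.
\end{lemma}

\begin{proof}
Choose a reduction to $T$ of the universal $B_M^-$-bundle over the affine variety $(X\setminus x)\times S$. Combined with $\sigma$, it gives a reduction to $T$ of the $B^-$-bundle on $X\times Z_S^\theta$ outside the relative divisor $\CD=x+\sum_{i\notin\CI_M}\CD_i$. For $i\notin\CI_M$ the splitting of $\CE^i$ is the one given by $\sigma$. For $i\in\CI_M$ its poles are bounded by $m\CD$ for some $m\geq1$. This is a section of $q$ for the value $\eta^0$ with $\eta^0_i=m(1+|\theta|)$.

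For larger $\eta$, adding a defect gives a map $X^{\eta-\eta^0}\times Z_S^\theta\to Z_B^{\theta+\eta}$ over $Z_S^\theta$. Fixing the defect gives a section. Let $\BP$ be the preimage of $a^{-1}(e)$. It is a fiber product of projective bundles once all $\eta_i-\eta_i^0\geq2g$.
\end{proof}

\begin{corollary}
\label{rational}
For every family $S'$, the variety $Z_{S'}^\theta$ has rational singularities. In particular it is normal.
\end{corollary}

\begin{proof}
By the lemma, the local rings of $Z_S^\theta$ are direct summands of local rings of $Z_B^{\theta+\eta}$. Direct summands of rings with rational singularities have rational singularities \cite{Bo}. So the case $S'=S$ follows from Proposition \ref{lc}, and the general case follows from (Z1).
\end{proof}

For spaces of quasi-maps from $\BP^1$ this was proved by other means in \cite{BF}, for the Borel in the simply laced case, and by Kato \cite{Ka} in general.

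\ssec{The slices are Du Bois}

\begin{proposition}
\label{parabolic vanishing}
Assume \eqref{deep}. Then $H^j\DB(Z_S^\theta,\partial)_n=0$ for all $j>0$, all $n\leq N$ and all $\theta\in\Lambdach_{G,P}^{pos}$.
\end{proposition}

\begin{proof}
Choose $\eta$ as in Lemma \ref{retract} with all $\eta_i\geq N+2g$, and choose an affine open neighborhood $J^0$ of a point $e\in J$. Put $U=a^{-1}(J^0)$ and $U'=U\cap q^{-1}(\partial)$. The composition
$$\DB(Z_S^\theta,\partial)\ \stackrel{q^*}{\longrightarrow}\ \DB(U,U')\ \longrightarrow\ \DB(\BP,\BP|_\partial)$$
is a quasi-isomorphism by (D1). So $q^*$ is injective on cohomology. As $q^*$ preserves the grading, it suffices to show that $\DB(U,U')_n$ has no higher cohomology.

The complement of $q^{-1}(\partial)$ in $Z_B^{\theta+\eta}$ is the union of the strata $X^{\eta-\eta'}\times\oZ_B^{\theta+\eta'}$ for $0\leq\eta'\leq\eta$. Filter by $|\eta'|$ and apply (D2). This shows that $\DB(U,U')_n$ is an iterated extension of the complexes
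$$R\Gamma\bigl((X^{\eta-\eta'}\times X^{\theta+\eta'})|_{J^0},\ \CO\boxtimes(p_*I_\partial)_n\bigr),$$
where $I_\partial$ is the boundary ideal of $Z_B^{\theta+\eta'}$. If $|\eta'|>N$, this complex is zero by Corollary \ref{low vanishing}. Otherwise all $\eta_i-\eta_i'\geq2g$, so that
$$X^{\eta-\eta'}\times X^{\theta+\eta'}\ \longrightarrow\ J\times X^{\theta+\eta'}$$
is a fiber product of projective bundles. The complex then equals $\CO(J^0)\otimes R\Gamma(Z_B^{\theta+\eta'},I_\partial)_n$, which has no higher cohomology by the same corollary.
\end{proof}

\begin{theorem}
\label{slice DB}
Assume that $\langle\nu,\alpha_i\rangle>2h\,d(\theta)+6g$ for all $i\in\CI$, and let $0\in S$ be the point given by the bundle induced from $F_T$. Then $\Sigma_0^\theta$ is Du Bois.
\end{theorem}

\begin{proof}
Condition \eqref{deep} holds with $N=h\,d(\theta)$, and the hypothesis of Lemma \ref{contraction} holds as well. Let $n\leq N$. By Proposition \ref{parabolic vanishing} and Lemma \ref{contraction}\,$(c)$, the complex $\DB(\Sigma_S^\theta)_n$ has no higher cohomology.

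An element of $H^0\DB(\Sigma_S^\theta)_n$ is a function on the seminormalization of $\Sigma_S^\theta$. It pulls back to a compatible system on the set of all $\beta\in\Lambdach_{G,B}^{pos}$ with $\beta_i\leq\theta_i$ for $i\notin\CI_M$. By Proposition \ref{extension} this system comes from $\CO(V)_n$. By Lemma \ref{retract} the images of these $Z_B^\beta$ cover $\Sigma_S^\theta$. So $\CO(V)_n\to H^0\DB(\Sigma_S^\theta)_n$ is surjective.

By Lemma \ref{contraction}\,$(d)$, $\DB(\Sigma_0^\theta)$ is the tensor product of $\DB(\Sigma_S^\theta)$ with the Koszul complex on the generators of $\CO(S)$. In degree $n$ this involves only the part of $\DB(\Sigma_S^\theta)$ of degree at most $n$. Hence $\DB(\Sigma_0^\theta)_n$ has no higher cohomology, and its $H^0$ is a quotient of $\CO(V_0)_n$. Since $\dim\Sigma_0^\theta=d(\theta)$, Lemma \ref{regularity} applies.
\end{proof}

\section{The depth of the slices}
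\label{sec depth}

In this section we work over a single point $s$ of an arbitrary family of degree $\nu$, and omit $s$ from the notation. We assume only the hypothesis of Lemma \ref{contraction}. We use the first of the two gradings of Section \ref{slices}, and write $\Fm$ for the ideal of the origin of $V_s$.

\ssec{A simplicial resolution}

For $r\geq0$ put
$$\mathsf B_r\ =\coprod_{\beta_0+\cdots+\beta_r\leq\theta}Z^{\beta_0}\times X^{\beta_1}\times\cdots\times X^{\beta_r}.$$
These varieties form a simplicial variety which is proper over $\Sigma^\theta$. The first face map adds the first divisor as a defect, the middle ones add two adjacent divisors, and the last one forgets the last divisor. The degeneracies insert the zero divisor.

\begin{lemma}
\label{descent}
The map $\DB(\Sigma^\theta)\to\Tot\DB(\mathsf B_\bullet)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter both sides using the subvarieties $\Sigma_m$ from the proof of Lemma \ref{contraction} and their preimages. By (D2) and (D1), the map on graded pieces is a direct sum of maps
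$$\DB(Z^\beta,\partial)\ \longrightarrow\ \DB(Z^\beta,\partial)\otimes\Tot R\Gamma(\mathsf B'_\bullet,\CO).$$
Here $\mathsf B'_r$ is the smooth variety of chains $D^0\leq\cdots\leq D^r$ of effective colored divisors of degree at most $\theta-\beta$, and the face maps omit one term. Prepending the zero divisor is an extra degeneracy for $\mathsf B'_\bullet\to\Spec k$. Hence $\Tot R\Gamma(\mathsf B'_\bullet,\CO)=k$.
\end{proof}

\ssec{Local cohomology}

\begin{proposition}
\label{depth}
We have $H^j_\Fm(\DB(\Sigma^\theta))=0$ for $j<2|\theta|$. If $g\geq1$, this group is nonzero for $j=2|\theta|$.
\end{proposition}

\begin{proof}
For $\beta\leq\theta$ the variety $Z^\beta$ has rational singularities, and $\psi$ is proper and birational onto its image. By duality and Grauert-Riemenschneider vanishing, $R\Gamma_\Fm\DB(Z^\beta)$ is concentrated in cohomological degree $d(\beta)$. Its graded dual is $\CM_\beta:=H^0(Z^\beta,\omega_{Z^\beta})$, which we place in homological degree $d(\beta)$. Put $\CM=\bigoplus_{\beta\leq\theta}\CM_\beta$.

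Addition of divisors makes $\mathcal A=\bigoplus_\beta H^*(X^\beta,\CO)^*$ an algebra. By the K\"unneth formula for symmetric powers,
$$\mathcal A\ =\ k[t]\otimes\textstyle\bigwedge H,\qquad k[t]=k[t_i:i\notin\CI_M],\qquad H=\bigoplus_{i\notin\CI_M}H^0(X,\omega_X).$$
Here $t_i$ and the $i$-th summand of $H$ both have multidegree $\alphach_i$, and they have homological degrees $0$ and $1$. Adding defects makes $\CM$ an $\mathcal A$-module. The generators of $\mathcal A$ act by zero for reasons of homological degree, since $d(\alphach_i)\geq2$.

Apply $R\Gamma_\Fm$ to Lemma \ref{descent} and take graded duals. We get a spectral sequence converging to the graded dual of $H^*_\Fm(\DB(\Sigma^\theta))$. Its first page is the part of multidegree $\theta$ of the bar complex $\CM\otimes\mathcal A^{\otimes\bullet}\otimes k[t]$. Its second page is therefore the part of multidegree $\theta$ of
$$\Tor^{\mathcal A}(\CM,k[t])\ =\ \CM\otimes\Tor^{\bigwedge H}(k,k)\ =\ \CM\otimes\Sym H,$$
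where $H$ now has total degree $2$. Explicitly, it is
$$\bigoplus_{\beta\leq\theta}\ \CM_\beta\otimes\bigotimes_i\Sym^{\theta_i-\beta_i}H^0(X,\omega_X),$$
and the summand indexed by $\beta$ has total degree $d(\beta)+2|\theta-\beta|\geq2|\theta|$. This proves the first assertion.

The summand with $\beta=0$ has total degree $2|\theta|$ and $\BG_m$-weight $0$, and it is nonzero if $g\geq1$. To see that it survives, we check that $\CM_\beta$ has no weight $0$ for $\beta\neq0$. An element of $\CM_\beta$ is a regular top form on an equivariant resolution of $Z^\beta$. Let $Z'$ be a smooth locally closed hypersurface in this resolution which is transversal to the orbits. Since the resolution is proper over $V_s$, the action map on $\BG_m\times Z'$ extends over the generic point of $\{0\}\times Z'$. A nonzero form of weight $n$ pulls back to $t^{n-1}dt\wedge\omega'$ with $\omega'\neq0$, so $n\geq1$.
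\end{proof}

\section{Conclusion of proof}
\label{sec conclusion}

\ssec{From the slices to $\Bun_G$}

\sssec{A smooth chart}
\label{chart}
Let $F_T$ be a $T$-bundle of degree $\nu$, where $\langle\nu,\alpha_i\rangle>\max(2g-2,\,2\theta_i)$ for all $i\in\CI$. Choose a smooth map $S_0\to\Bun_T$ from a connected affine variety whose image contains $F_T$. From now on let $S$ denote the family $\Bun_{B_M^-}\times_{\Bun_T}S_0$, and let $s_0\in S$ be a point whose bundle is induced from $F_T$. Then $V_S=\Bun_{B^-}\times_{\Bun_T}S_0$.

The line bundles associated with positive roots have degree greater than $2g-2$, and so have no $H^1$. Hence the maps $S\to\Bun_M$ and $V_S\to\Bun_G$ are smooth. If $\nu-\theta$ maps to $\lambda_P$, then Lemma \ref{contraction}\,$(a)$ shows that $\Sigma_S^\theta\to\bS_\lambda$ is smooth as well.

\begin{proposition}
\label{total}
In this situation the following hold.
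\begin{itemize}
\item[$(a)$] The seminormalization $\tilde\Sigma$ of $\Sigma_S^\theta$ is normal.
\item[$(b)$] If $\DB(\Sigma_s^\theta)$ has no higher cohomology, then $\tilde\Sigma$ is Du Bois near the fiber over $s$. If $\Sigma_s^\theta$ is Du Bois, then $\Sigma_S^\theta$ is normal and Du Bois near this fiber.
\item[$(c)$] If $\tilde\Sigma$ is Du Bois at $(s,0)$, then its codepth there is at most $d(\theta)-2|\theta|$, with equality if $g\geq1$.
\item[$(d)$] If $g\geq1$ and $\theta\neq0$, then $\tilde\Sigma$ does not have rational singularities at $(s,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $Z_S^\theta\to\Sigma_S^\theta$ is proper and birational, has connected fibers, and has normal source by Corollary \ref{rational}. So the normalization of $\Sigma_S^\theta$ is a bijection, which proves $(a)$.

For $(b)$, use Lemma \ref{contraction}\,$(d)$ and apply Nakayama's lemma to the top cohomology of $\DB(\Sigma_S^\theta)$. This shows that the higher cohomology vanishes near the fiber. If $\Sigma_s^\theta$ is Du Bois, the same argument applied to the cone of $\CO(V_S)\to\DB(\Sigma_S^\theta)$ shows that this map is surjective on $H^0$ near the fiber. So $\Sigma_S^\theta=\tilde\Sigma$ there.

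In $(c)$, the complex $\DB(\Sigma_s^\theta)$ is, near the origin, the Koszul complex of $\CO_{\tilde\Sigma}$ on a regular system of parameters of $S$ at $s$. Its depth is therefore that of $\CO_{\tilde\Sigma}$ minus $\dim S$. Since $\dim\tilde\Sigma=\dim S+d(\theta)$, the assertion follows from Proposition \ref{depth}.

For $(d)$, take a nonzero class in $H^1(X^\theta,\CO)$ and pull it back to $Z_S^\theta$. It remains nonzero on the copy of $X^\theta$ lying over $(s,0)$. So $R^1\psi_*\CO$ does not vanish at $(s,0)$. As $Z_S^\theta$ has rational singularities, $\tilde\Sigma$ does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main Borel}]
In both parts the canonical reduction of $F$ is a $B$-bundle of degree $\mu$. It is induced from a $T$-bundle $F_T$, because $\langle\mu,\alpha\rangle>2g-2$ for all positive roots. Use the chart above with $\nu=\mu$, so that $F$ is the image of $(s_0,0)$.

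Under the hypothesis of $(a)$, the complex $\DB(\Sigma_{s_0}^\theta)$ has no higher cohomology, by Lemma \ref{contraction}\,$(c)$ and Proposition \ref{vanishing}. Under the hypothesis of $(b)$, the variety $\Sigma_{s_0}^\theta$ is Du Bois by Theorem \ref{slice DB}. Since $d(\theta)=2|\theta|$, both parts follow from Proposition \ref{total}.
\end{proof}

\ssec{Degenerating the Levi bundle}

For a general parabolic we need a chart of the above kind whose image contains $F$. We obtain it by degenerating $F$ to a $T$-bundle whose degree is regular but not too large. Recall that a bundle with a reduction to a parabolic specializes to the bundle induced from the associated Levi bundle.

\begin{lemma}
\label{degeneration}
Let $F_T^0$ be a $T$-bundle whose degree $\nu^0$ is dominant for $M$, and let $m\geq2g$ be an integer. Then the closure in $\Bun_M$ of the induced $M$-bundle contains a bundle induced from a $T$-bundle of degree $\nu^0+2m\rhoch_M$.
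\end{lemma}

\begin{proof}
Consider first a $T$-bundle of degree $\nu'$ and a root $\alpha$ of $M$ with $\langle\nu',\alpha\rangle\geq0$. Let $L_\alpha$ be the associated line bundle. Borel reductions for the group generated by $T$ and the root subgroups of $\pm\alpha$ correspond to line subbundles of $\CO\oplus L_\alpha$. Any line bundle of degree $-m$ occurs as such a subbundle, since line bundles of degree at least $2g$ are base point free. The corresponding reduction to the Borel containing $-\alpha$ has degree $\nu'+m\alphach$. So the induced $M$-bundle specializes to one induced from a $T$-bundle of degree $\nu'+m\alphach$.

Now list the positive roots $\beta_1,\beta_2,\ldots$ of $M$ according to a reduced expression $s_{i_1}s_{i_2}\cdots$ of the longest element of its Weyl group. With $w=s_{i_1}\cdots s_{i_{j-1}}$ we have $\beta_j=w\alpha_{i_j}$ and $\sum_{l<j}\check\beta_l=\rhoch_M-w\rhoch_M$. The pairing of this sum with $\beta_j$ is $\langle\rhoch_M,\beta_j\rangle-1\geq0$. So the first step can be applied to $\beta_1,\beta_2,\ldots$ in turn, and in total it adds $2m\rhoch_M$.
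\end{proof}

\ssec{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=|\mu-\lambda|+g+1$. We write $O(r)$ for a number, or an element of the span of the coroots, whose size is at most $r$ times a constant depending only on the root system.

If $c$ is large, then $\langle\mu,\alpha_i\rangle>0$ for $i\notin\CI_M$. So the canonical reduction of $F$ is a reduction to a parabolic contained in $P$. Let $F_P$ and $F_M$ be the induced bundles. Their degree is $\lambda_P+\theta$, and in particular $\theta\in\Lambdach_{G,P}^{pos}$. Their slope is $\xi=\lambda+\phi_P(\theta)=\lambda+O(r)$.

\medskip
\textit{Step 1: a first degeneration.} The degree of any reduction of $F_M$ to $B_M$ is at most $\mu$. As in Harder's reduction theory \cite{Ha}, choose a reduction whose degree $\nu^0$ is maximal. For $i\in\CI_M$ it defines a line subbundle of maximal degree in a rank two bundle attached to $\alpha_i$. Riemann-Roch then gives $\langle\nu^0,\alpha_i\rangle\geq-2g$.

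Thus $\nu^0-\xi+2g\rhoch_M$ is dominant for $M$ and lies in the span of the coroots of $M$. It is therefore a nonnegative combination of simple coroots. It is also at most $\mu-\xi+2g\rhoch_M$. Hence $\nu^0=\lambda+O(r)$. The bundle $F_M$ specializes to one induced from a $T$-bundle of degree $\nu^0$. After acting by the Weyl group of $M$, which fixes $\lambda$, we may assume that $\nu^0$ is dominant for $M$.

\medskip
\textit{Step 2: choice of the chart.} Apply Lemma \ref{degeneration} with $m=h\,d(\theta)+3g+1=O(r)$. We find that $F_M$ specializes to the bundle induced from a $T$-bundle $F_T$ of degree
$$\nu\ =\ \nu^0+2m\rhoch_M\ =\ \lambda+O(r).$$
For $i\in\CI_M$ we have $\langle\nu,\alpha_i\rangle\geq2m$. For $i\notin\CI_M$ we have $\langle\nu,\alpha_i\rangle\geq\delta(\lambda)-O(r)$, which is at least $2m$ if $c$ is large enough. This fixes $c$. Now $\nu$ satisfies the hypothesis of Theorem \ref{slice DB}, and $\nu-\theta$ maps to $\lambda_P$.

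Form the chart of Section \ref{chart} for $F_T$. The image of $S$ in $\Bun_M$ is open and contains a specialization of $F_M$. So $F_M$ is the image of a point $s\in S$. It follows that the twist by $F_M$ of the nilradical of $P$ is filtered by line bundles of degree greater than $2g-2$. Hence $F_P$ is induced from $F_M$, and $F$ is the image of $(s,0)\in\Sigma_S^\theta$.

\medskip
\textit{Step 3: conclusion.} By Theorem \ref{slice DB} and Proposition \ref{total}\,$(b)$, the stack $\bS_\lambda$ is normal and Du Bois at the bundle induced from $F_T$. These are open conditions, and $F$ specializes to that bundle. This proves $(a)$.

In particular $\Sigma_S^\theta$ coincides with $\tilde\Sigma$ near $(s,0)$ and is Du Bois there. Part $(b)$ follows from Proposition \ref{total}\,$(c)$, since $d(\theta)-2|\theta|=-\langle\theta,2\rho_M\rangle$. Finally, if $\theta=0$ then $\Sigma_S^\theta$ is the zero section of $V_S$, which is smooth. The rest of part $(c)$ is Proposition \ref{total}\,$(d)$.
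\end{proof}

\end{document}
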